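\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Shadowing and Structural Stability\\ on Separable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
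\maketitle

\begin{abstract}
Bernardes, Cirilo, Darji, Messaoudi and Pujals discovered that an invertible
operator can have the shadowing property without being hyperbolic. In this
paper we prove that an invertible operator on a separable Banach space has the
shadowing property if and only if it is structurally stable, and that it is
then strongly structurally stable. No splitting of the space and no
complementation of the eigenspaces is assumed. The implication from structural
stability to shadowing holds on every Banach space. As a consequence, the
Grobman--Hartman theorem holds in separable Banach spaces with hyperbolicity
replaced by shadowing.\footnote{{\em 2020 Mathematics Subject Classification:}
Primary 47A16. Secondary 37B65, 37C20, 57N20. {\em Keywords:} Shadowing,
structural stability, conjugacy, surjective spectrum.}
\end{abstract}

\section{Introduction}

For invertible operators on finite-dimensional spaces, hyperbolicity, shadowing
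and structural stability are the same property. Bernardes, Cirilo, Darji,
Messaoudi and Pujals \cite[Theorem D]{BCDMP} separated the first two in infinite
dimensions. They found chaotic weighted shifts with the shadowing property, and
showed that these features persist under perturbations within the class of
weighted shifts. Their examples admit a splitting now called {\em generalized
hyperbolicity} \cite{CGP}. Bernardes and Messaoudi proved that such a splitting
gives strong structural stability \cite{BM1,BM2}, and Bayart \cite{Bay} proved
that strong structural stability and shadowing coincide for weighted shifts.

The picture changed considerably in 2026. Pituk \cite{Pit} and Messaoudi,
Tofanin Neto, Saavedra and Tsokanos \cite{MTST} showed that shadowing does not
imply generalized hyperbolicity. It is also proved in \cite{MTST} that
{\em strong} structural stability implies shadowing, and that the converse
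holds if $\ker(\lambda-T)$ is complemented for every $\lambda$ in the unit
circle $\T$. This hypothesis can fail on $\ell_p$ for $1<p<\infty$, $p\neq2$,
and the general converse is asked in \cite[Question 1.1]{MTST}. Without the
hypothesis, Dragi\v{c}evi\'c and Pituk \cite{DP2} deduced topological stability
from shadowing. This provides a semiconjugacy, which need not be injective.

Our purpose is to obtain a true conjugacy, for every operator with the shadowing
property on a separable space, and to show that no other operator is
structurally stable. The paper is arranged as follows.

In Section 2, we prove that structural stability implies shadowing on every
Banach space (Theorem~\ref{A}). In contrast with \cite{MTST}, the conjugacies
are not required to be close to the identity.

In Sections 3 and 4, we prepare the converse. Section 3 deals with homoclinic
orbits when the eigenspaces are infinite-dimensional. Section 4 contains the
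topological tools and involves no dynamics.

In Section 5, we prove that shadowing implies strong structural stability on
separable spaces, with a linear bound on the displacement (Theorem~\ref{B}).
This gives the equivalence announced in the abstract (Theorem~\ref{C}) and a
Grobman--Hartman theorem (Corollary~\ref{GH}). We have not been able to remove
separability from Theorem~\ref{B}; see Remark~\ref{open}.

\section{Structural stability and spectrum}

Let $T$ be an invertible bounded operator on a Banach space $X$. Recall that $T$
has the {\em shadowing property} if for each $\eps>0$ there is $\delta>0$ such
that, whenever $\sup_{n\in\Z}\|x_{n+1}-Tx_n\|\le\delta$, some $x\in X$ satisfies
$\sup_{n\in\Z}\|x_n-T^nx\|\le\eps$.

\begin{definition}
$T$ is {\em structurally stable} if there is $\eps>0$ such that, for every map
$\varphi:X\to X$ with $\|\varphi\|_\infty\le\eps$ and $\Lip\varphi\le\eps$, some
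homeomorphism $h$ of $X$ satisfies $h\circ T=(T+\varphi)\circ h$. It is
{\em strongly structurally stable} if, for each $\gamma>0$, one can choose
$\eps$ so that $h$ can always be taken with $\|h-I\|_\infty\le\gamma$.
\end{definition}

These notions depend only on the underlying real space. We therefore use real
scalars, and write $T_\C$ for the complexification of $T$. Shadowing for $T$ and
for $T_\C$ are equivalent \cite{BCDMP}, so a theorem of Dragi\v{c}evi\'c and
Pituk takes the following form.

\begin{theorem}[{\cite[Theorem 2.2]{DP1}}]\label{DP}
$T$ has the shadowing property if and only if $\lambda-T_\C$ is onto for every
$\lambda\in\T$.
\end{theorem}

\begin{main}\label{A}
Every structurally stable invertible operator on a Banach space has the
shadowing property.
\end{main}

\begin{proof}
Let $T$ be structurally stable, and let $\Sigma$ be the closed set of all
$\lambda\in\T$ for which $\lambda-T_\C$ is not onto. For every small vector $c$,
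the map $T+c$ is conjugate to $T$, so it has a fixed point. Hence
$1\notin\Sigma$.

Suppose that $\Sigma\ne\emptyset$, and let $\lambda$ be a boundary point of
$\Sigma$ in $\T$. The operators that are bounded below but not onto form an open
set, so $\lambda-T_\C$ is not bounded below. Neither is its adjoint, since
$\lambda\in\Sigma$. Put $Z=\R$ if $\lambda=-1$, and $Z=\C$ otherwise. Approximate
eigenvectors of $T_\C$ and of its adjoint give real-linear maps $\iota_k:Z\to X$
and $f_k:X\to Z$ of norm one with
\[
T\iota_k-\iota_k\lambda\to0\qquad\text{and}\qquad f_kT-\lambda f_k\to0 .
\]
For large $k$, the maps $\iota_k$ are uniformly bounded below. This is clear if
$Z=\R$. If $Z=\C$ and $\iota_k\zeta_k\to0$ along a subsequence, with
$|\zeta_k|=1$, then also $\iota_k(\lambda\zeta_k)\to0$. Since $\lambda\notin\R$,
this contradicts $\|\iota_k\|=1$. The same argument applies to $f_k^*$. Thus
there are uniformly bounded left inverses $\iota_k^-$ of $\iota_k$ and right
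inverses $f_k^-$ of $f_k$.

The commutator of $f_k\iota_k$ with $\lambda$ tends to $0$. So, when $Z=\C$, the
conjugate-linear part of $f_k\iota_k$ tends to $0$. In both cases there are
nonzero scalars $b_k\in Z$ with $f_k\iota_k-b_k\to0$. After adding
$f_k^-(b_k-f_k\iota_k)$ to $\iota_k$ and adjusting $\iota_k^-$, we may assume
that $f_k\iota_k=b_k$. Choose roots of unity $\mu_k\in Z$ tending to $\lambda$,
and put
\[
T_k=T+(I-f_k^-f_k)(\iota_k\mu_k-T\iota_k)\iota_k^-+f_k^-(\mu_kf_k-f_kT).
\]
Then $T_k\to T$, $f_kT_k=\mu_kf_k$ and $T_k\iota_k=\iota_k\mu_k$.

Fix a large $k$, write $f,\iota,b,\mu$ for the corresponding objects, and let
$\mu^p=1$. Put $N=\{0\}\cup\{1/m:m\in\N\}$ and, for small $\theta>0$,
\[
Sx=T_kx+\theta\dist(|f(x)|,N)\,\iota\big(b^{-1}\mu f(x)\big).
\]
Let $\varphi$ be the radial retraction onto the unit ball followed by $S-T$.
Both $\|\varphi\|_\infty$ and $\Lip\varphi$ are as small as we wish. So the set
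$\mathcal P$ of fixed points of $(T+\varphi)^p$ is homeomorphic to
$\ker(T^p-I)$, and is locally connected. However, $T+\varphi=S$ near $0$ and
\[
|f(Sx)|=\big(1+\theta\dist(|f(x)|,N)\big)|f(x)|.
\]
Hence $|f(x)|\in N$ for all $x\in\mathcal P$ near $0$. For large $m$, the point
$\iota(b^{-1}/m)$ belongs to $\mathcal P$, and $f$ equals $1/m$ there. Thus
$\mathcal P$ is not locally connected at $0$. This contradiction shows that
$\Sigma=\emptyset$, and Theorem~\ref{DP} applies.
\end{proof}

\section{Homoclinic orbits}

In this section $T$ has the shadowing property. Maps between Banach spaces act
on sequences coordinatewise, and $(Lx)_n=x_{n+1}-Tx_n$. Put
$\nu_n=(1+n^2)^{-1}$, so that $\sum_{n\in\Z}\nu_n<4$. Consider the Banach space
\[
P_0=\{p\in X^\Z:(Lp)_n=0\text{ for }n\ne0,\ \|p_n\|/\nu_n\to0\},
\qquad\|p\|=\sup_n\|p_n\|/\nu_n .
\]
It is separable if $X$ is. Let $\pi p=(Lp)_0$ and $K=\ker\pi$. The elements of
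$K$ are orbits of $T$ that tend to $0$ in both directions. Define
$\Gamma:\ell_\infty(\Z,P_0)\to\ell_\infty(\Z,X)$ by
\begin{equation}\label{Gamma}
(\Gamma E)_n=\sum_{m\in\Z}(E_m)_{n-m}.
\end{equation}
Then $\|\Gamma\|\le4$ and $L\Gamma E=\pi E$. Moreover, $\Gamma$ commutes with the
shift and, on bounded sets, is continuous for the product topologies.

The next lemma is essentially contained in \cite{DP1,MTST}. We give the proof
because its construction will be used again.

\begin{lemma}\label{onto}
The map $\pi:P_0\to X$ is onto. If $\ker(\lambda-T_\C)$ is finite-dimensional
for some $\lambda\in\T$, then $\pi$ has a bounded linear right inverse.
\end{lemma}

\begin{proof}
Suppose that $g(\lambda)=\sum_np_n\lambda^{-n}$ is a $C^3$ function on $\T$ with
$(\lambda-T_\C)g(\lambda)=x$ for all $\lambda$. Then $p\in P_0+iP_0$, $\pi p=x$,
and $\|p\|$ is at most a constant times $\|g\|_{C^3}$.

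Fix $\lambda_0\in\T$. By Theorem~\ref{DP} there is $C>0$ such that, starting
from any $v_0$, we can choose $v_{m+1}$ with $(\lambda_0-T_\C)v_{m+1}=-v_m$ and
$\|v_{m+1}\|\le C\|v_m\|$. For $|\lambda-\lambda_0|<1/C$,
\begin{equation}\label{series}
(\lambda-T_\C)\sum_{m\ge0}(\lambda-\lambda_0)^mv_m=(\lambda_0-T_\C)v_0 .
\end{equation}
Given $x\in X$, choose $v_0$ so that the right side is $x$. Glue these local
solutions by a smooth partition of unity, and take the real part of the
resulting $p$. This proves that $\pi$ is onto.

If one kernel is finite-dimensional, then all are, by continuity of the index.
Each $\lambda_0-T_\C$ then has a bounded right inverse, and the construction can
be made linear and bounded in $x$.
\end{proof}

In the remaining case, homoclinic orbits can store a separate vector of
$\ell_1$ at each time $n$, with little interference between different times.

\begin{lemma}\label{read}
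Suppose that $\ker(\lambda-T_\C)$ is infinite-dimensional for all
$\lambda\in\T$. Let $Y\supset X$ be a separable Banach space and let
$\kappa>0$. There are bounded linear maps $J:\ell_1\to K$ and $q:Y\to c_0$ such
that
\[
\sup_n\|q((\Gamma Jw)_n)-w_n\|_{c_0}\le\kappa\sup_n\|w_n\|_{\ell_1}
\qquad\text{for all }w\in\ell_\infty(\Z,\ell_1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of all $a\in\ell_1(\Z)$ for which there are a
bounded sequence $(k^j)$ in $K$ and a weak$^*$-null sequence $(f_j)$ in $Y^*$
with $f_j(k^j_n)\to a_n$ for every $n$. Given a countable set
$\mathcal F\subset Y^*$, we may require in addition that
\begin{equation}\label{null}
\lim_jf(k^j_n)=0\qquad\text{for all }n\in\Z\text{ and }
f\in\mathcal F\cup\{f_i:i\in\N\}.
\end{equation}
Indeed, pass to a subsequence along which all these limits exist and
$f_{j+1}(k^j_n)\to0$ for each $n$. Then use $k^{2j+1}-k^{2j}$ and $f_{2j+1}$.

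The set $\mathcal A$ is invariant under translations and scalar multiples. It is
also closed under sums. To see this, let $(k^j,f_j)$ represent $a$, and let
$(\tilde k^j,\tilde f_j)$ represent $\tilde a$ and satisfy \eqref{null} with
$\mathcal F=\{f_i\}$. If $l(j)$ grows fast enough, then
$(k^j+\tilde k^{l(j)},f_j+\tilde f_{l(j)})$ represents $a+\tilde a$.

Fix $\lambda_0\in\T$ and increasing finite-dimensional subspaces $Y_j$ of $Y_\C$
with dense union. Choose a unit vector $u_j\in\ker(\lambda_0-T_\C)$ annihilated
by a finite set of unit functionals that is $\frac12$-norming for $Y_j$. Then
$\dist(u_j,Y_j)\ge1/3$. So there are $f_j\in Y_\C^*$ with $\|f_j\|\le3$,
$f_j|_{Y_j}=0$ and $f_j(u_j)=1$. The sequence $(f_j)$ is weak$^*$-null.

Take $v_0=u_j$ in \eqref{series}, and multiply the series by a fixed smooth
cutoff equal to $1$ at $\lambda_0$. The Fourier coefficients give a bounded
sequence $k^j\in K+iK$ with $\sum_nf_j(k^j_n)\lambda_0^{-n}=1$. Separating real
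and imaginary parts, passing to a subsequence and using dominated convergence,
we get $a\in\mathcal A+i\mathcal A$ with $\sum_na_n\lambda_0^{-n}=1$.

Thus the Fourier transforms of the elements of the translation-invariant
subspace $\mathcal A$ have no common zero. By Wiener's Tauberian theorem,
$\mathcal A$ is dense in $\ell_1(\Z)$. Take $a\in\mathcal A$ with
$\|a-1_{\{0\}}\|_1<\kappa/2$, represented as in \eqref{null}. Since
$|f_i(k^j_n)|$ is at most a constant times $\nu_n$, a sparse enough subsequence
satisfies
\[
\sum_n\sup_{i,j}|f_i(k^j_n)-\delta_{ij}a_n|<\kappa/2 .
\]
Put $Jv=\sum_jv_jk^j$ and $q(y)=(f_i(y))_i$.
\end{proof}

\section{Fibrewise contractible sets}

Put $\I=(-1,1)$ and $W=\I^\N$. We use the Anderson--Kadec theorem: every
separable infinite-dimensional Fr\'echet space is homeomorphic to $W$
(see \cite{BP}).

All spaces in this section are metrizable. A map or homotopy is {\em over $B$}
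if it commutes with given projections to $B$. We call $O$ {\em contractible over
$B$} if its identity is homotopic over $B$ to the projection followed by a
continuous section. This property passes to pullbacks and fibre products. We
also use three elementary facts. The section in (F1) comes from a partition of
unity.
\begin{enumerate}
\item[(F1)] If $E$ is a convex subset of a normed space, then an open set
$O\subset B\times E$ with nonempty convex slices $O_b$ is contractible over $B$.
\item[(F2)] If $O$ is contractible over $O'$, and $O'$ over $B$, then $O$ is
contractible over $B$.
\item[(F3)] If the identity of $O$ is homotopic over $B$ to a map that factors,
over $B$, through a space contractible over $B$, then $O$ is contractible over
$B$.
\end{enumerate}

The following lemma is a fibrewise factor theorem in the spirit of Toru\'nczyk
\cite{Tor} and Toru\'nczyk--West \cite{TW}. We give a direct proof.

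\begin{lemma}\label{trivial}
Let $E\ne\{0\}$ be a separable Banach space, and let $O\subset B\times E$ be open
and contractible over $B$. Then $O\times W$ is homeomorphic to $B\times W$ over
$B$.
\end{lemma}

\begin{proof}
Let $b\mapsto(b,s(b))$ be the section to which $O$ contracts. Let $O_1$ consist
of the pairs $(b,\gamma)$, where $\gamma:[0,1]\to O_b$ is a $C^1$ path with
$\gamma(0)=s(b)$. We use the $C^1$ topology.

Let $\theta(b,e)$ be the distance from $(b,e)$ to the complement of $O$,
truncated at $1$. For $a\in C([0,1],E)$, the problem
$\gamma'=\theta(b,\gamma)a$, $\gamma(0)=s(b)$ has a unique solution, which
depends continuously on $(b,a)$. It stays in $O_b$, since all other points are
equilibria. Conversely, $a=\gamma'/\theta(b,\gamma)$. Hence
$O_1\cong B\times C([0,1],E)$ over $B$.

Now project $O_1$ to $O$ by the endpoint. Subtracting affine paths identifies
$O_1$ with an open subset of $O\times E_1$, where $E_1$ is the space of $C^1$
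paths vanishing at both ends. We claim that $O_1$ is contractible over $O$.

By coning with the contraction of $O$, any map
$M\times\partial([0,1]^d)\to O$ covering a map $M\to B$ extends over $B$ to
$M\times[0,1]^d$. The cases $d=1$ and $d=2$ give the required section and
homotopy, but with paths that are merely continuous. By a partition of unity, a
continuous family of such paths can be replaced by a $C^1$-continuous family
with the same endpoints, so close that the segments between old and new paths
stay in $O$. Apply this first to the section, and then to a homotopy from the
identity of $O_1$ to the new section. Adding the segments at both ends proves
the claim.

We can therefore iterate. We get a tower
$B=O_{-1}\leftarrow O=O_0\leftarrow O_1\leftarrow O_2\leftarrow\cdots$ with
$O_{i+2}\cong O_i\times G_i$ over $O_i$, where each $G_i$ is a separable
infinite-dimensional Banach space. Its inverse limit is homeomorphic over $B$
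both to $B\times\prod_{i\text{ odd}}G_i$ and to
$O\times\prod_{i\text{ even}}G_i$. Both products of the $G_i$ are homeomorphic
to $W$.
\end{proof}

Let $\Delta=\{0,1\}^\N$ and $P=C(\Delta)$, and let $\B$ be the open unit ball of
$P$. Let $V\subset\ell_1$ be the set of vectors with entries in $[-1,1]$ that
vanish outside two consecutive indices. Define $\beta:[1,\infty)\to V$ by
$\beta(j)=\mathbf e_j$, $\beta(j+\frac12)=\mathbf e_j+\mathbf e_{j+1}$
$(j\in\N)$ and linear interpolation. Sequences and functions are ordered
pointwise.

\begin{lemma}\label{pointer}
There are a Lipschitz map $m:\B\to V$ with $m\ge0$, a path
$\gamma:[1,\infty)\to\B$ with $m\circ\gamma=\beta$, a continuous map
$\tau':\B\to[1,\infty)$, and a homotopy $H_t:\B\to\B$ from the identity to
$\gamma\circ\tau'$ such that $m(H_tz)\ge m(z)$ for all $t$ and $z$.
\end{lemma}

\begin{proof}
Take disjoint clopen sets $U_j\subset\Delta$ and points $\omega_j\in U_j$
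$(j\in\N)$. For $z\in\B$, let
\[
\vartheta=\max\Big\{0,\sup_{|i-j|\ge2}\min\{z(\omega_i),z(\omega_j)\}\Big\},
\qquad v(z)=\big((z(\omega_j)-\vartheta)^+\big)_j\in V .
\]
The map $v$ is Lipschitz into $c_0$. It is then Lipschitz into $\ell_1$, as its
values have at most two nonzero entries. Write $v(z)=s\beta(\tau)$ with
$s=\|v(z)\|_\infty$. Where $s>0$, the number $\tau$ is unique and continuous in
$z$. Put $m(z)=\psi(s)\beta(\tau)$, where $\psi$ is $0$ on $[0,\frac14]$, is $1$
on $[\frac12,\infty)$ and is affine in between. Put
$Z(s,\tau)=s\sum_j\beta(\tau)_j1_{U_j}$ and $\gamma(\tau)=Z(\frac12,\tau)$.

The homotopy has three parts. First move along $(1-t)z+tZ(s,\tau)$. This
replaces $\vartheta$ by $(1-t)\vartheta$ and leaves $v$ unchanged. Next move
$\tau$ linearly to $\tau'=1+(\tau-1)\psi(2s)$. This changes $\tau$ only where
$m=0$, and it is continuous at $s=0$ because $\|Z(s,\cdot)\|=s$. Since $\tau'=1$
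for $s\le\frac18$, the function $\tau'$ is continuous on $\B$. Finally move $s$
linearly to $\frac12$. This does not decrease $\psi(s)$.
\end{proof}

We now define two ways of reading a sequence $\xi\in c_0$. They are built from
the play operator of hysteresis theory \cite{KP}. For $s\in\R$ and $t\in[-1,1]$,
let $F_s(t)$ be the median of $s-2$, $t$, $s+2$, truncated to $[-1,1]$. This is
nondecreasing in both variables and $1$-Lipschitz for the maximum norm. Also,
$F_s$ is the identity if $|s|\le1$, and is the constant $\operatorname{sign}s$
if $|s|\ge3$. Put
\[
p_i(\xi)=\lim_{j\to\infty}F_{\xi_j}\circ\cdots\circ F_{\xi_i}(0)
\qquad(i\in\N).
\]
The $p_i$ are nondecreasing and $1$-Lipschitz. Near any point of $c_0$, all but
finitely many of them vanish. Let $\mathcal T$ be the set of finite binary
words. For $c\in\I^{\mathcal T}$ and $\omega\in\Delta$, put
\[
u(\xi)=\sum_{i\ge1}2^{-i}p_i(\xi),\qquad
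\Theta(\xi,c)(\omega)=\max\Big\{c_\emptyset,\
\max_{i\ge1}\min\{c_{\omega|i},\,2p_i(\xi)-1\}\Big\}.
\]
Locally only finitely many terms matter. Hence $u(\xi)\in\I$,
$\Theta(\xi,c)\in\B$, and $\Theta$ is continuous for the product topology on
$\I^{\mathcal T}$. Both maps are nondecreasing and $2$-Lipschitz for the
supremum norms.

Let $\chi(s)=\min\{1,(4-|s|)^+\}$. For $\eta\in c_0$ and $v\in V$, define
\[
w(\eta,v)=\big(8\chi(\eta_{j+1})v_j\big)_j,\qquad\eta*v=\eta+w(\eta,v).
\]
Then $\|w(\eta,v)\|_1\le16$, and $\eta*v$ is nondecreasing in $v$. Given
$\xi\in c_0$ and $v\in V$, the equation $w'=w(\xi-w',v)$ has exactly one
solution $w'=\widehat w(\xi,v)$, namely
\begin{equation}\label{what}
\widehat w(\xi,v)_j=8\chi\big(\xi_{j+1}-8\chi(\xi_{j+2})v_{j+1}\big)v_j .
\end{equation}
This holds because $v_j\ne0$ forces $v_{j+2}=0$. The map
$\widehat w:c_0\times V\to\ell_1$ is Lipschitz.

\begin{lemma}\label{monotone}
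For $\eta\in c_0$ and $i\in\N$, the function $p_i(\eta*\beta(\tau))$ is
nondecreasing in $\tau$, and $p_i(\eta*(-\beta(\tau)))$ is nonincreasing. For
every large integer $j$, we have $p_i(\eta*(\pm\beta(j)))=\pm1$ for all $i\le j$.
\end{lemma}

\begin{proof}
Let $\xi=\eta*(\pm\beta(\tau))$. On $[j,j+\frac12]$ the path $\beta$ is
nondecreasing, so monotonicity is clear. On $[j+\frac12,j+1]$ only $\xi_j$ can
vary, and we claim that $p_i(\xi)$ is constant. If $|\eta_{j+1}|\ge4$, then
$\xi_j$ is constant. If $|\eta_{j+2}|\ge3$, then $F_{\xi_{j+2}}$ is a constant
map. Otherwise $\xi_{j+1}=\eta_{j+1}\pm8$, and $F_{\xi_{j+1}}$ is a constant
map. The last assertion holds as soon as $|\eta_l|\le1$ for all $l\ge j$.
\end{proof}

\begin{lemma}\label{fibre}
Let $\eta$, $z$, $a$ and $c$ range over $c_0$, $\B$, $\I$ and
$\I^{\mathcal T}$, respectively. The open sets
\begin{align*}
O'&=\{(\eta,t,z,a):t\in\I,\ |2t-u(\eta*am(z))|<1\},\\
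O''&=\{(\eta,t,z,a,c):t\in\B,\ \|2t-\Theta(\eta*am(z),c)\|<1\}
\end{align*}
are contractible over $c_0\times\I$ and $c_0\times\B$, respectively.
\end{lemma}

\begin{proof}
Write $B$ for the space of pairs $b=(\eta,t)$. Call an open set
$U\subset B\times\B$ {\em increasing} if:
\begin{itemize}
\item $(b,z)\in U$ and $m(z')\ge m(z)$ imply $(b,z')\in U$;
\item for each $b$, the set $\{\tau:(b,\gamma(\tau))\in U\}$ is a nonempty
interval.
\end{itemize}
Such a set is contractible over $B$, by Lemma~\ref{pointer}, (F1) and (F3).

In $O'$ the admissible values of $a$ form an interval. It is nonempty exactly
when
\[
u(\eta*m(z))>2t-1\qquad\text{and}\qquad u(\eta*(-m(z)))<2t+1 .
\]
By Lemma~\ref{monotone}, these inequalities define an increasing set. So (F1)
and (F2) settle the case of $O'$.

For $O''$, let $M_\sigma\in(-1,1]$ be the minimum of $\min\{1,2t+1\}$ on the
cylinder of $\sigma\in\mathcal T$. For $0<\theta<1$, put
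$c^\theta_\sigma=(1-\theta)M_\sigma-\theta\in(-1,M_\sigma)$. Then
$\Theta(\xi,c^\theta)<2t+1$ for every $\xi$. Hence $\theta\mapsto c^\theta$ maps
the open set
\[
O^*=\{(\eta,t,z,a,\theta):\Theta(\eta*am(z),c^\theta)>2t-1\}
\]
into $O''$. Forget $\theta$ and then $a$. Each time the slices are intervals, and
we arrive at the set where $\Theta(\eta*m(z),c^\theta)>2t-1$ for some $\theta$.
This set is increasing by Lemma~\ref{monotone}. For nonemptiness, note that
$\Theta(\eta*\beta(j),c^\theta)(\omega)\ge c^\theta_{\omega|j}$ for large $j$,
and that $M_{\omega|j}$ converges uniformly to
$\min\{1,2t(\omega)+1\}>2t(\omega)-1$. So $O^*$ is contractible over $B$.

Now take a point of $O''$, and put $\xi=\eta*am(z)$. Let
$c'_\emptyset=c_\emptyset$ and
$c'_\sigma=\min\{c_\sigma,2p_{|\sigma|}(\xi)-1\}$ be the terms occurring in
$\Theta(\xi,c)$. Then $c'_\sigma<M_\sigma$, and locally all but finitely many
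$c'_\sigma$ equal $-1$. By (F1) we can choose $\theta$ continuously on $O''$
with $c^\theta_\sigma>c'_\sigma$ for all $\sigma$. Along the segment from $c$ to
$c^\theta$, each term stays in $[c'_\sigma,c^\theta_\sigma]$. So this segment
stays in $O''$, and its endpoint comes from $O^*$. Apply (F3).
\end{proof}

\section{Shadowing and conjugacy}

\begin{main}\label{B}
Let $T$ be an invertible operator with the shadowing property on a separable
Banach space $X$. There are $\eps_0>0$ and $C>0$ such that, for every bounded map
$\varphi:X\to X$ with $\Lip\varphi\le\eps_0$, some homeomorphism $h$ of $X$
satisfies
\[
h\circ T=(T+\varphi)\circ h\qquad\text{and}\qquad
\|h-I\|_\infty\le C\|\varphi\|_\infty .
\]
\end{main}

Let us describe the idea. As in Graves' surjection theorem \cite{Gra}, orbits of
$T+\varphi$ are limits of successive corrections, in each of which the nonlinear
term is frozen. Many sequences of corrections have the same limit. To restore
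uniqueness, we add at each step homoclinic orbits that record information about
an earlier choice. The space of the resulting sequences is independent of
$\varphi$ up to conjugacy. A contraction argument recovers the whole sequence
from its limit.

\begin{proof}
Let $X_\varphi=\{x\in X^\Z:Lx=\varphi(x)\}$, with the product topology. If
$\Lip\varphi<\|T^{-1}\|^{-1}$, then $T+\varphi$ is a homeomorphism, and
$x\mapsto x_0$ conjugates the shift on $X_\varphi$ to $T+\varphi$. So we need a
homeomorphism $X_0\to X_\varphi$ that is {\em equivariant} (commutes with the
shift) and moves each coordinate by at most $C\|\varphi\|_\infty$. We may assume
that $\varphi\ne0$.

Suppose first that $\pi$ has a bounded right inverse $S$. Then the usual
argument applies; compare \cite{BM2,MTST}. Put $G=\Gamma S$. If
$\|G\|\Lip\varphi<1$, then for each $x\in X_0$ the equation $v=\varphi(x+Gv)$ has
a unique bounded solution. It is a uniform limit of iterates, so it is
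continuous in $x$. The map $x\mapsto x+Gv$ has inverse $y\mapsto y-G\varphi(y)$
and has the required properties.

By Lemma~\ref{onto}, we may now assume that $\ker(\lambda-T_\C)$ is
infinite-dimensional for every $\lambda\in\T$.

\step{Step 1. Enlarging the spaces.}
Embed $P_0$ isometrically in $P=C(\Delta)$, and $X$ in $\ell_\infty$. By the
Hahn--Banach theorem, each map $p\mapsto p_n$ extends to an operator
$P\to\ell_\infty$ of norm at most $\nu_n$. Let $Y$ be the closed span of $X$ and
the ranges of these operators. It is separable. Formula \eqref{Gamma} now
defines an equivariant operator $\Gamma:\ell_\infty(\Z,P)\to\ell_\infty(\Z,Y)$,
with the same norm bound and continuity property as before.

Let $Q:P\to F=P/K$ be the quotient map. The rule $\Lambda\pi p=Qp$ $(p\in P_0)$
defines an isomorphism $\Lambda$ of $X$ onto the closed subspace $P_0/K$ of $F$.
Put $\Phi=\Lambda\circ\varphi$ and
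\[
\mathcal S=\{(x+\Gamma E,QE):x\in X_0,\ E\in\ell_\infty(\Z,P)\}
\subset Y^\Z\times F^\Z .
\]
This shift-invariant linear space has the following properties.
\begin{enumerate}
\item[(S1)] If $x\in X_\varphi$, then $(x,\Phi(x))\in\mathcal S$.
\item[(S2)] If $(y,D)\in\mathcal S$ and $D_n\in\Lambda X$ for all $n$, then
$y\in X^\Z$ and $\Lambda Ly=D$.
\item[(S3)] If $(y,D)\in\mathcal S$ and $\dist(D_n,\Lambda X)<r$ for all $n$,
then $\dist(y_n,X)\le4r$ for all $n$.
\end{enumerate}
For (S1), take a bounded sequence $E$ in $P_0$ with $\pi E=\varphi(x)$. The other
two follow from $\dist(E_n,P_0)=\dist(QE_n,\Lambda X)$.

We fix the constants in the following order. Let $\kappa$ be a small absolute
constant, specified in Step 4. Take $J$ and $q$ from Lemma~\ref{read}. From now
on, constants implied by $O(\cdot)$ depend only on $\|J\|$ and $\|q\|$. Let
$\rho>0$ be small in terms of these two norms, and put
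\[
\eps=\rho^3,\qquad r_k=4\|\Phi\|_\infty\,\rho^k,\qquad\delta_k=r_k/\rho .
\]
Note that $\eps\delta_{k-1}=\rho r_k$. Choose $\eps_0<\|T^{-1}\|^{-1}$ with
$\eps_0\|\Lambda\|\le\eps$. Below we use only that $\Lip\Phi\le\eps$ and
$\|\Phi\|_\infty\le r_0/4$. Thus everything applies to the zero perturbation
{\em with the same constants}.

For $D\in F$ and $y\in Y$, define
\[
A(D,y)=\max\Big\{\dist(D,\Lambda X),\
\sup_{x\in X}\big(\|D-\Phi(x)\|-\eps\|x-y\|\big)\Big\}.
\]
This function is convex and $1$-Lipschitz in $D$, and $\eps$-Lipschitz in $y$.
For $y\in X$, it equals $\|D-\Phi(y)\|$.

We also need to parametrize certain convex sets. Let $\alpha:P\to\R$ be convex
and $1$-Lipschitz, with $\alpha(0)\le\frac12$. The Minkowski functional
$\mu_\alpha$ of $C_\alpha=\{e:\|e\|<2,\ \alpha(e)<1\}$ satisfies
$\|e\|/2\le\mu_\alpha(e)\le2\|e\|$ and is $2$-Lipschitz. If $\alpha'$ is another
such function, convexity gives
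$\mu_{\alpha'}\le(1+2\sup|\alpha-\alpha'|)\mu_\alpha$. Hence
$R_\alpha(g)=\|g\|g/\mu_\alpha(g)$, with $R_\alpha(0)=0$, is a homeomorphism
$\B\to C_\alpha$. Its inverse is jointly continuous in $\alpha$ and $e$, and
\begin{equation}\label{radial}
\|R_\alpha(g)-R_{\alpha'}(g')\|\le
C_1\big(\|g-g'\|+\sup|\alpha-\alpha'|\big)
\end{equation}
with an absolute constant $C_1$.

\step{Step 2. Histories.}
A {\em history} starts with a point of
\[
\Omega_0=\{(y^0,D^0)\in\mathcal S:\|D^0_n\|<r_0\text{ for all }n\}.
\]
At each level $k\ge0$ and each time $n\in\Z$, it then specifies
\[
e^k_n\in2\B,\qquad z^k_n\in\B,\qquad a^k_n\in\I,\qquad
c^k_n\in\I^{\mathcal T},\qquad d^k_n\in W,
\]
subject to conditions \eqref{Ck} and \eqref{Ek} below. These choices define
\begin{gather}
w^k_n=w\big(q(y^k_n)/\delta_k,\ a^k_nm(z^k_n)\big),\qquad
\xi^k_n=q(y^k_n)/\delta_k+w^k_n,\label{xi}\\
y^{k+1}=y^k+\Gamma(r_ke^k+\delta_kJw^k),\qquad D^{k+1}=D^k+r_kQe^k .\label{move}
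\end{gather}
Since $QJ=0$, all pairs $(y^k,D^k)$ lie in $\mathcal S$. Also
$\|y^{k+1}-y^k\|_\infty=O(\delta_k)$. Put $A^0_n(D)=\|D\|$, and
$A^k_n(D)=A(D,y^{k-1}_n)$ for $k\ge1$. The first condition is
\begin{equation}\label{Ck}
A^k_n(D^k_n)<r_k\qquad(k\ge0,\ n\in\Z).
\end{equation}
For $k=0$ it is part of the definition of $\Omega_0$. With index $k+1$, it
restricts the choice of $e^k_n$.

Suppose that \eqref{Ck} holds with index $k$, and fix $n$. By (S3) there is
$x\in X$ with $\|x-y^k_n\|\le5r_k$. For all $D\in F$,
\[
\big|A^k_n(D)-\|D-\Phi(x)\|\big|\le r_k/3,\qquad
\big|A^{k+1}_n(D)-\|D-\Phi(x)\|\big|\le5\eps r_k .
\]
Indeed, the first difference is at most $r_0/4$ if $k=0$, and at most
$O(\eps\delta_{k-1})=O(\rho)r_k$ otherwise. We draw two consequences.

First, $\|D^k_n-\Phi(x)\|<2r_k$. So some $e^k_n\in2\B$ gives
$D^{k+1}_n=\Phi(x)$, and then $A^{k+1}_n(D^{k+1}_n)\le5\eps r_k<r_{k+1}$. Thus
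{\em an admissible $e^k_n$ always exists}.

Second, every admissible $e^k_n$ gives
$A^k_n(D^{k+1}_n)\le r_{k+1}+5\eps r_k+r_k/3\le r_k/2$. Hence
\begin{equation}\label{alpha}
\alpha^k_n(e)=A^k_n(D^{k+1}_n-r_kQe)/r_k
\end{equation}
is convex and $1$-Lipschitz, with $\alpha^k_n(0)\le\frac12$. Condition
\eqref{Ck} with index $k$ says exactly that $e^k_n\in C_{\alpha^k_n}$. We put
$g^k_n=R_{\alpha^k_n}^{-1}(e^k_n)\in\B$.

The second condition needs some bookkeeping, which is the same for all $n$. The
{\em scalar variables} of level $k$ are $a^k$ and the coordinates of $c^k$ and
$d^k$. The {\em vector variables} of level $k$ are $z^k$ and $g^k$. Each level
$k\ge1$ has one more variable $s^k$, which is scalar for odd $k$ and vector for
even $k$. Enumerate the variables of each type. For $k=1,2,\dots$, let $t^k$
stand for the first variable not yet used that has level less than $k$ and the
same type as $s^k$. There always is one, and every variable is $t^k$ for exactly
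one $k$.

Put $\Theta_k(\xi,c)=u(\xi)$ for odd $k$, and $\Theta_k=\Theta$ for even $k$. We
define the values of $s^k$, and impose the second condition, by
\begin{equation}\label{Ek}
s^k_n=2t^k_n-\Theta_k(\xi^k_n,c^k_n),\qquad\|s^k_n\|<1\qquad(k\ge1,\ n\in\Z).
\end{equation}

Let $\Omega$ be the space of histories, with the product topology. It is the
inverse limit of the spaces $\Omega_k$ of partial histories, in which only the
levels below $k$ have been chosen. The quantities defined above are continuous
equivariant functions of the history. Moreover, $y^k$, $D^k$ and $t^k$ are
functions on $\Omega_k$.

\step{Step 3. $\Omega$ is equivariantly homeomorphic to
$\Omega_0\times(W^\Z)^\N$ over $\Omega_0$.}
Fix $k$, and consider the conditions
\begin{gather}
\|e\|<2,\qquad A(D+r_kQe,y)<r_{k+1},\label{st1}\\
\big\|2t-\Theta_k\big((q(y)/\delta_k)*am(z),c\big)\big\|<1 .\label{st2}
\end{gather}
Here $t\in\I$ for odd $k$ and $t\in\B$ for even $k$. For $k=0$, we omit $t$ and
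\eqref{st2}. Let $B_k$ be the set of triples $(D,y,t)$ for which \eqref{st1} has
a solution. Let $O_k$ be the set of all $(D,y,t;e,z,a,c)$ that satisfy both
conditions. It is open in $B_k\times(P\times\B\times\I\times\I^{\mathcal T})$,
and the second factor is homeomorphic to $\ell_2$. Condition \eqref{st1} is
convex in $e$, and \eqref{st2} does not involve $e$. By (F1) and
Lemma~\ref{fibre}, $O_k$ is contractible over $B_k$. Lemma~\ref{trivial} gives a
homeomorphism $O_k\times W\cong B_k\times W$ over $B_k$.

Take a point of $\Omega_k$. By Step 2, $(D^k_n,y^k_n,t^k_n)\in B_k$ for all $n$.
To extend this point to $\Omega_{k+1}$ is to choose, {\em independently for each
$n$}, a point of $O_k\times W$ over this triple. The factor $W$ accounts for
$d^k_n$. Using the same homeomorphism at every $n$, we get an equivariant
homeomorphism $\Omega_{k+1}\cong\Omega_k\times W^\Z$ over $\Omega_k$. Now pass to
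the inverse limit.

\step{Step 4. $\Omega$ is equivariantly homeomorphic to $X_\varphi$.}
For any history, the pairs $(y^k,D^k)$ converge uniformly to a pair
$(x,D)\in\mathcal S$. By \eqref{Ck}, $A(D_n,x_n)=0$ for all $n$. So
$D_n\in\Lambda X$, and (S2) gives $x\in X^\Z$ and $\Lambda Lx=D$. Then
$A(D_n,x_n)=0$ means that $D=\Phi(x)$. Thus $x\in X_\varphi$. This defines a
continuous equivariant map $\Pi:\Omega\to X_\varphi$, with
\begin{equation}\label{close}
\|x-y^0\|_\infty=O(\delta_0).
\end{equation}

To invert $\Pi$, we first show that the family $(\xi^k_n)$ determines all the
variables. Let $(\xi^k_n)$ be any family in $c_0$, and regard the equalities in
\eqref{Ek} as equations whose unknowns are the variables. Given $k$, put $k_0=k$,
and let $k_{i+1}>k_i$ be the index for which $t^{k_{i+1}}$ stands for $s^{k_i}$.
A bounded solution must satisfy
\begin{equation}\label{decode}
t^k_n=\sum_{i\ge0}2^{-i-1}\Theta_{k_i}(\xi^{k_i}_n,c^{k_i}_n).
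\end{equation}
All $k_i$ have the parity of $k$. For odd $k$, the right side does not involve
$c$, so \eqref{decode} determines all scalar variables. For even $k$, it then
determines all vector variables. Conversely, these formulas give a solution. Its
values lie in $\I$ or $\B$, because those of $u$ and $\Theta$ do. They are
$2$-Lipschitz functions of $(\xi^k_n)$ for the supremum distance, and they are
continuous for the product topology.

Fix $x\in X_\varphi$. Let $\mathcal U$ be the set of families $(e^k_n,w^k_n)$ in
$P\times\ell_1$ with $\|e^k_n\|\le2$ and $\|w^k_n\|_1\le16$. It is complete for
the supremum metric. For a member of $\mathcal U$, put
\begin{equation}\label{back}
y^k=x-\sum_{l\ge k}\Gamma(r_le^l+\delta_lJw^l),\qquad
D^k=\Phi(x)-\sum_{l\ge k}r_lQe^l .
\end{equation}
Put $\xi^k_n=q(y^k_n)/\delta_k+w^k_n$. Define $\alpha^k_n$ by \eqref{alpha}, and
all the variables by \eqref{decode}. We have
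$\|D^{k+1}-\Phi(x)\|_\infty=O(\rho)r_k$ and, for $k\ge1$,
$\eps\|y^{k-1}-x\|_\infty=O(\rho)r_k$. Hence
$\alpha^k_n(0)\le\frac14+O(\rho)\le\frac12$. We can therefore define
$\Psi_x:\mathcal U\to\mathcal U$ by
\[
\Psi_x(e,w)^k_n=\Big(R_{\alpha^k_n}(g^k_n),\
\widehat w\big(\xi^k_n,a^k_nm(z^k_n)\big)\Big).
\]

We claim that $\Psi_x$ is a contraction. By \eqref{back},
\[
\xi^k=\frac{q(x)}{\delta_k}-(q\Gamma Jw^k-w^k)-\rho\,q\Gamma e^k
-\sum_{l>k}\rho^{l-k}q\Gamma(\rho e^l+Jw^l).
\]
Take two members of $\mathcal U$ at distance $\ell$. By Lemma~\ref{read}, their
values of $\xi^k_n$ differ by at most $(\kappa+O(\rho))\ell$. Their values of
$D^{k+1}_n/r_k$, and of $\eps y^{k-1}_n/r_k$ when $k\ge1$, differ by
$O(\rho)\ell$. So their functions $\alpha^k_n$ differ uniformly by
$O(\rho)\ell$. By \eqref{radial}, \eqref{decode} and the Lipschitz property of
$m$ and $\widehat w$,
\[
\Lip\Psi_x\le C_2\big(\kappa+O(\rho)\big)
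\]
with an absolute constant $C_2$. We take $\kappa=1/(4C_2)$. For small $\rho$, we
obtain $\Lip\Psi_x\le\frac12$.

A history with limit $x$ satisfies \eqref{back} and \eqref{decode}. By
\eqref{what} and the definition of $g^k_n$, its family $(e,w)$ is fixed by
$\Psi_x$. This family determines the history, so $\Pi$ is injective.

Conversely, let $(e,w)$ be the fixed point of $\Psi_x$, with the associated
objects defined above. By (S1), the pairs \eqref{back} lie in $\mathcal S$, and
they satisfy \eqref{move}. The equation $e^k_n=R_{\alpha^k_n}(g^k_n)$ gives
$\|e^k_n\|<2$ and \eqref{Ck}. In particular, $(y^0,D^0)\in\Omega_0$. It also
shows that $g^k_n$ is the quantity defined in Step 2. The equation for $w^k_n$
gives \eqref{xi}, and \eqref{decode} gives \eqref{Ek}. So we have a history with
limit $x$, and $\Pi$ is onto.

Finally, $\Psi_x(e,w)$ is jointly continuous in $(x,e,w)$ for the product
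topologies. The iterates $\Psi_x^j(0)$ converge to the fixed point uniformly in
$x$. Hence $\Pi^{-1}$ is continuous.

\step{Step 5. Conclusion.}
Apply Steps 2--4 to $\varphi$ and to the zero perturbation. The space $\Omega_0$
is the same in both cases. We obtain equivariant homeomorphisms
\[
X_0\longrightarrow\Omega_0\times(W^\Z)^\N\longrightarrow X_\varphi .
\]
Corresponding orbits have the same $y^0$. By \eqref{close}, their uniform
distance is $O(\delta_0)$. Since
$\delta_0\le4\rho^{-1}\|\Lambda\|\,\|\varphi\|_\infty$, the proof is complete.
\end{proof}

Theorems \ref{A} and \ref{B} together give our characterization.

\begin{main}\label{C}
For an invertible operator $T$ on a separable real or complex Banach space, the
following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $T$ has the shadowing property;
\item[\rm(ii)] $T$ is structurally stable;
\item[\rm(iii)] $T$ is strongly structurally stable.
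\end{enumerate}
\end{main}

\begin{corollary}\label{GH}
Let $f$ be a $C^1$ map defined near a fixed point $p$ in a separable Banach
space. If $Df(p)$ is invertible and has the shadowing property, then $f$ near
$p$ is topologically conjugate to $Df(p)$ near $0$.
\end{corollary}

\begin{proof}
Assume that $p=0$, and put $T=Df(0)$. Let $\varphi$ be the radial retraction onto
a small ball followed by $f-T$. Then $T+\varphi=f$ near $0$, and Theorem~\ref{B}
gives a conjugacy $h$. The point $x_0=h^{-1}(0)$ is fixed by $T$. So
$x\mapsto h(x+x_0)$ is a conjugacy that fixes $0$.
\end{proof}

\begin{remark}
For $1<p<\infty$, $p\ne2$, there is an invertible operator on $\ell_p$ that has
the shadowing property but is not generalized hyperbolic, nor even
pseudo-hyperbolic \cite{MTST}. By Theorem~\ref{B}, it is strongly structurally
stable. Thus neither of these two sufficient conditions for structural stability
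is necessary.
\end{remark}

\begin{remark}\label{open}
By Theorem~\ref{A} and \cite{MTST}, the equivalence in Theorem~\ref{C} also holds
on nonseparable complex spaces when all the kernels $\ker(\lambda-T)$,
$\lambda\in\T$, are complemented. In particular, it holds on every complex
Hilbert space. We do not know whether shadowing implies structural stability
when the space is nonseparable and one of these kernels is uncomplemented. Our
proof uses separability in Lemma~\ref{read} and in the embedding of $P_0$ in
$C(\Delta)$.
\end{remark}

\end{document}
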